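\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand\eps{\varepsilon}
\newcommand\nr{\bar r}
\newcommand\ir{\underline r}
\newcommand\dt{\Delta t}
\newcommand\dx{\Delta x}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\F{\mathcal F}
\newcommand\ind{\mathbf 1}

\title{A short proof of the spreading speed theorem for locally regulated
populations in macroscopically heterogeneous environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
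We study a branching random walk on a lattice in which each site supports at
most $K$ offspring and the growth rate $r$ varies on the space-time scale
$1/\eps$. Maillard, Raoul and Tourniaire proved that, when $\eps\to0$ with $K$
large and the mesh fine, the rescaled front follows the equation
$x'=\sqrt{2r(t,x)}$. We give a short and self-contained proof of their theorem,
under the same hypotheses. The front is trapped between two deterministic
curves. To each curve we attach an exponential functional which is a
supermartingale, up to an exponentially small error, until the curve is
crossed. The argument also shows that deviations on either side are
exponentially unlikely in $1/\eps$.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the speed at which a population invades a habitat whose
quality changes slowly in space and time. Individuals reproduce, compete for
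room on the sites of a one-dimensional lattice, and disperse. Maillard, Raoul
and Tourniaire \cite{MRT} showed that the front of such a population moves, at
each instant, at the speed dictated by the environment at its current position.
Our purpose is to give a simpler proof of this fact.

We first recall the model and the theorem, and then compare our argument with
the original one and with related work.

\subsection{Model and main result}

The particles live on $\dx\,\mathbb Z$ and generations are separated by a time
$\dt$. Besides $\dt,\dx>0$, the data are:
\begin{itemize}
\item a scale parameter $\eps>0$ and an integer $K\ge1$, the carrying capacity;
\item a growth rate $r:[0,\infty)\times\mathbb R\to[\ir,\nr]$, where
$0<\ir<\nr$;
\item offspring laws $(\nu_\rho)_{\rho\in[\ir,\nr]}$ on $\{1,2,\dots\}$,
stochastically increasing in $\rho$, where $\nu_\rho$ has
mean\footnote{In \cite{MRT}, this normalisation is stated in Assumption~2.}
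$1+\rho\dt$.
\end{itemize}
Let $\mu$ be the law of a centred Gaussian variable of variance $\dt$, rounded
to the nearest point of $\dx\,\mathbb Z$. We write $t_k=\eps k\dt$ for the
macroscopic time of generation $k$, and $n_k(z)$ for the number of particles of
that generation on the site $z$. The initial configuration is arbitrary, subject
to $n_0(0)\ge1$ and $n_0(z)=0$ for $z>0$. Generation $k+1$ is produced in three
steps.
\begin{enumerate}
\item \emph{Reproduction.} The particles at $z$ are replaced by independent
numbers of children, with law $\nu_{r(t_k,\eps z)}$.
\item \emph{Competition.} On a site with more than $K$ children, only $K$ are
kept.
\item \emph{Migration.} The survivors make independent jumps with law $\mu$.
\end{enumerate}
The front is $X_k^*=\max\{z:n_k(z)>0\}$. It is almost surely finite, by
induction on $k$, because at most $K$ particles leave each site and $\mu$ is
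integrable. It will be compared with the solution of
\begin{equation}\label{C}\tag{$\mathcal C$}
x'(t)=\sqrt{2r(t,x(t))},\qquad x(0)=0 .
\end{equation}
The growth rate may be discontinuous, within the following class.

\begin{definition}\label{def:good}
The function $r$ is \emph{good} if there are Lipschitz functions
$\theta_m,\Theta_m$ on $[0,\infty)\times\mathbb R$, $m\ge1$, with
$\ir\le\theta_m\le r\le\Theta_m\le\nr$, such that the solutions $\underline x_m$
and $\bar x_m$ of \eqref{C} with $r$ replaced by $\theta_m$ and $\Theta_m$
satisfy $\bar x_m-\underline x_m\to0$ locally uniformly.
\end{definition}

In \cite{MRT}, $\theta_m$ and $\Theta_m$ are moreover of class $\mathcal C^1$,
which we do not need. The comparison principle for Lipschitz ODEs gives
$\underline x_m\le\bar x_{m'}$ for all $m,m'$. The two sequences therefore have
a common limit $x$, and
\begin{equation}\label{eq:sandwich}
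\underline x_m\le x\le\bar x_m\qquad\text{for all }m .
\end{equation}
By the same principle, any absolutely continuous solution of \eqref{C} satisfies
\eqref{eq:sandwich}, and so equals $x$. We refer to $x$ as the solution of
\eqref{C}.

\begin{theorem}\label{thm}
Let $r$ be good and let $T,\delta>0$. There are $\dt_\delta,C_\delta>0$,
depending only on $r$, $T$ and $\delta$, with the following property. If
$\dt<\dt_\delta$ and $\dx<C_\delta\dt$, then there are $K_0,\alpha,\eps_0>0$
such that, for all $K\ge K_0$ and $\eps<\eps_0$,
\[
\P\Big(\max_{0\le k\le T/(\eps\dt)}\big|\eps X_k^*-x(\eps k\dt)\big|>\delta\Big)
\le Ke^{-\alpha/\eps}.
\]
\end{theorem}

Letting $\eps\to0$ with $K$ fixed gives Theorem~1 of \cite{MRT}. The exponential
bound was obtained there for deviations to the right. For deviations to the
left, the bound in \cite{MRT} is $\sqrt\eps$.

\subsection{Discussion and comparison with the original proof}

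The only earlier proof that we know of is the one in \cite{MRT}. Its upper bound
cuts time into blocks of $\lfloor1/\eps\rfloor$ generations. In each block it
couples the system with four auxiliary processes and uses estimates on the rate
function of $\mu$. The blocks are then joined by an Euler scheme. Its lower bound
restarts the system from its rightmost particle every $\lfloor\log K\rfloor$
generations. The first two moments of the resulting increments are controlled by
a uniform version of Biggins' theorem \cite{Biggins}, and the proof ends with a
Doob decomposition and a second Euler scheme. Both bounds are proved for smooth
$r$ and then extended by a further coupling.

We keep two ideas from \cite{MRT}: the cap $K$ makes the particles far behind the
front harmless, and a lower bound can be obtained by restarting from the
rightmost particle. The simplification comes from never tracking the front. We
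fix a curve which is strictly too fast, or strictly too slow, and show that it is
not crossed. Errors then do not accumulate, and only one-sided estimates are
needed. The upper bound becomes a first moment computation over one generation,
with no coupling. The lower bound uses one coupling, over a fixed number of
generations, and only a statement in probability about the branching random walk,
which we prove. The regularity of $r$ matters only for drawing the two curves.

The tools are classical. The functional used for the upper bound is a truncated
form of the additive martingale of the branching random walk
\cite{Kingman,BigginsMart}. Exponential tilts that vary with time are familiar
from time-inhomogeneous branching random walks, see \cite{Mallein}.
Lemma~\ref{lem:drift} and its use in the lower bound are a variant of Hajek's
drift analysis \cite{Hajek}. Lemma~\ref{lem:brw} is a weak form of the
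Hammersley--Kingman--Biggins theorem \cite{Hammersley,Kingman,Biggins}, and we
prove it by the usual embedded Galton--Watson process.

\subsection{Relation with other models}

When $K\to\infty$ is taken first, one is led to a Fisher--KPP equation. Its front
is described, as $\eps\to0$, by a Hamilton--Jacobi equation
\cite{Freidlin,EvansSouganidis}, and it can be strictly faster than the solution
of \eqref{C}, see \cite{HFR} and \cite[Section~1.2]{MRT}. The reason is that an
exponentially small mass ahead of the front may grow in a favourable region. In
the particle system such a mass is an exponentially small probability of seeing a
particle, and our proof discards it by stopping at the first crossing.

For branching populations without competition, Champagnat, M\'el\'eard, Mirrahimi
and Tran \cite{CMMT} recently derived a state-constrained Hamilton--Jacobi
equation, close to the one conjectured in \cite{MRT} for $\log K$ of order
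$1/\eps$. In homogeneous environments, Birkner, Callegaro and \v{C}ern\'y
\cite{BCC} proved the existence of a spreading speed for a class of non-monotone
finite-range systems. Neither work covers Theorem~\ref{thm}.

\section{General bounds on the speed of invasion}

\subsection{Barriers}

Fix $T>0$ and put $k_\eps=\lfloor T/(\eps\dt)\rfloor$. Given a curve
$y:[0,T]\to\mathbb R$ and $\eta\in(0,1]$, we set, for $t\in[0,T]$,
\[
I(t)=[t,t+\eta]\cap[0,T],\qquad B(t)=I(t)\times[y(t)-\eta,\,y(t)+\eta].
\]

\begin{definition}
Let $y$ have a Lipschitz derivative. We call $y$ an \emph{upper barrier} with
margin $\eta$ if
\begin{equation}\label{eq:upper}
y(0)\ge\eta\quad\text{and}\quad
\inf_{I(t)}y'\ge\sup_{B(t)}\sqrt{2r}+\eta\quad\text{for all }t\in[0,T],
\end{equation}
and a \emph{lower barrier} with margin $\eta$ if
\begin{equation}\label{eq:lower}
y(0)\le-\eta\quad\text{and}\quad
\sup_{I(t)}y'\le\inf_{B(t)}\sqrt{2r}-\eta\quad\text{for all }t\in[0,T].
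\end{equation}
\end{definition}

\subsection{Results}

In the next two statements, $r$ is any function with values in $[\ir,\nr]$, and
the mesh is assumed to satisfy
\begin{equation}\label{H}\tag{H}
\dt\le\frac{\eta}{6\,\nr^{3/2}},\qquad \dx\le\frac\eta2\,\dt .
\end{equation}

\begin{proposition}[Upper bound]\label{prop:upper}
Let $y$ be an upper barrier with margin $\eta$ and assume \eqref{H}. There are
$\alpha,\eps_0>0$ such that, for all $K\ge1$ and $\eps<\eps_0$,
\[
\P\big(\exists k\le k_\eps:\ \eps X_k^*\ge y(t_k)\big)\le Ke^{-\alpha/\eps}.
\]
\end{proposition}

\begin{proposition}[Lower bound]\label{prop:lower}
Let $y$ be a lower barrier with margin $\eta$ and assume \eqref{H}. There are
$K_0,\alpha,\eps_0>0$ such that, for all $K\ge K_0$ and $\eps<\eps_0$,
\[
\P\big(\exists k\le k_\eps:\ \eps X_k^*\le y(t_k)\big)\le e^{-\alpha/\eps}.
\]
\end{proposition}

\begin{rem}
Some restriction on $K$ is necessary in Proposition~\ref{prop:lower}. If $K=1$
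and there is one initial particle, the system is a single centred random walk.
\end{rem}

\subsection{Comparison with the solution of \eqref{C}: proof of
Theorem~\ref{thm}}

Choose $m$ such that $\bar x_m-\underline x_m\le\delta/2$ on $[0,T]$. Let $L>0$
be a Lipschitz constant for $\sqrt{2\theta_m}$ and $\sqrt{2\Theta_m}$, put
$\kappa=\frac\delta2e^{-2LT}$, and define
\[
y_+(t)=\bar x_m(t)+\kappa e^{2Lt},\qquad
y_-(t)=\underline x_m(t)-\kappa e^{2Lt}.
\]
These curves have Lipschitz derivatives on $[0,T]$, and $y_\pm(0)=\pm\kappa$. By
\eqref{eq:sandwich}, they satisfy $x-\delta\le y_-\le y_+\le x+\delta$. Moreover,
\[
y_+'(t)-\sqrt{2\Theta_m(t,y_+(t))}\ \ge\ 2L\kappa e^{2Lt}-L\kappa e^{2Lt}
\ \ge\ L\kappa,
\]
and in the same way $y_-'(t)-\sqrt{2\theta_m(t,y_-(t))}\le-L\kappa$. The functions
$y_\pm'$, $\sqrt{2\theta_m}$ and $\sqrt{2\Theta_m}$ are uniformly continuous, and
$\theta_m\le r\le\Theta_m$. Hence $y_+$ is an upper barrier and $y_-$ is a lower
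barrier, with a common margin $\eta$ that depends only on $r$, $T$ and $\delta$.
Take $\dt_\delta=\eta/(6\nr^{3/2})$ and $C_\delta=\eta/2$. The theorem follows by
adding the bounds of the two propositions and decreasing $\alpha$ and $\eps_0$.
\qed

\subsection{Notation}

We realise the system as follows. For $k\ge0$, $z\in\dx\,\mathbb Z$ and $i\ge1$,
let $U_{k,z,i}$ be uniform on $(0,1)$ and let $\xi_{k,z,i}$ have law $\mu$, all
these variables being independent. Let $\F_k$ be generated by those whose first
index is less than $k$. The quantile function $q_\rho$ of $\nu_\rho$ is at
least~$1$ and is nondecreasing in $\rho$. The number of survivors at $z$ and the
next generation are given by
\begin{equation}\label{eq:constr}
S_k(z)=K\wedge\sum_{i=1}^{n_k(z)}q_{r(t_k,\eps z)}(U_{k,z,i}),\qquad
n_{k+1}(z')=\sum_z\sum_{i=1}^{S_k(z)}\ind_{\{z+\xi_{k,z,i}=z'\}} .
\end{equation}
Rounding moves a point by at most $\dx/2$, so a variable $\xi$ with law $\mu$
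satisfies
\begin{equation}\label{eq:mgf}
\E[e^{\lambda\xi}]\le\exp\big(\lambda^2\dt/2+|\lambda|\dx/2\big),
\qquad\lambda\in\mathbb R .
\end{equation}
For a barrier $y$, we write $b_k=y(t_k)/\eps$ for its position in microscopic
units.

\subsection{Structure of the proof}

Section~\ref{sec:drift} contains a maximal inequality. We apply it to a weighted
count of the particles near the barrier in Section~\ref{sec:upper}, and to the
exponential of the distance to the barrier in Section~\ref{sec:lower}.
Appendix~\ref{sec:brw} proves the one fact that we need about branching random
walks.

\section{A drift lemma}\label{sec:drift}

\begin{lemma}\label{lem:drift}
Let $(V_k)_{0\le k\le k_\eps}$ be nonnegative and adapted to $(\F_k)$. Let $N\ge1$
be an integer and let $a>0$. Suppose that $\E[V_k]\le a$ for $k<N$, and that
\[
\E[V_{k+N}\mid\F_k]\le V_k+a\quad\text{on }\{V_k<1\},
\qquad\text{for }k+N\le k_\eps .
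\]
Then $\P(\exists k\le k_\eps:V_k\ge1)\le(k_\eps+1)^2a$.
\end{lemma}

\begin{proof}
Let $\tau=\inf\{k:V_k\ge1\}$ and $u_k=\E[V_k\ind_{\{\tau\ge k\}}]$. The event
$\{\tau>k\}$ belongs to $\F_k$ and implies $V_k<1$, so
\[
u_{k+N}\le\E[V_{k+N}\ind_{\{\tau>k\}}]\le u_k+a .
\]
By induction, $u_k\le(k+1)a$. Now sum the inequalities $\P(\tau=k)\le u_k$.
\end{proof}

In both applications $a$ is exponentially small in $1/\eps$, which absorbs the
factor $(k_\eps+1)^2=O(\eps^{-2})$.

\section{Proof of Proposition~\ref{prop:upper}: upper bound on the speed}
\label{sec:upper}

The choice of functional is guided by branching Brownian motion with constant
rate $r$. There, the mean of $\sum_ue^{\lambda(X_u(t)-\lambda t)}$ decays exactly
when $\lambda>\sqrt{2r}$. We therefore take for $\lambda$ the current speed of the
barrier.

Let $\Lambda\ge1$ be a Lipschitz constant for $y'$, put
$w=\eta^2/(8\Lambda)<\eta$, and assume $\eps\dt\le\eta$. Set $\lambda_0=y'(0)$ and
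$\lambda_{k+1}=(b_{k+1}-b_k)/\dt$. Then $\lambda_{k+1}$ is a value of $y'$ on
$[t_k,t_{k+1}]\subset I(t_k)$, so that
\begin{equation}\label{eq:lambda}
\lambda_k\ge\eta,\qquad|\lambda_{k+1}-\lambda_k|\le2\Lambda\eps\dt .
\end{equation}
Define
\[
V_k=\sum_{z\ge b_k-w/\eps}n_k(z)\,e^{\lambda_k(z-b_k)} .
\]
We have $V_0=0$ because $y(0)>w$, and $V_k\ge1$ whenever $X_k^*\ge b_k$.

Fix $k<k_\eps$, write $\lambda=\lambda_{k+1}$, and work on $\{V_k<1\}$, where all
particles lie to the left of $b_k$. Since $b_{k+1}=b_k+\lambda\dt$, a survivor at
$z$ contributes at most $e^{\lambda(z-b_k)-\lambda^2\dt}\,e^{\lambda\xi}$ to
$V_{k+1}$, where $\xi$ is its jump. By \eqref{eq:mgf} and \eqref{H},
\begin{equation}\label{eq:step}
\E[V_{k+1}\mid\F_k]\le\beta\sum_{z<b_k}\E[S_k(z)\mid\F_k]\,e^{\lambda(z-b_k)},
\qquad\beta=e^{(\lambda\eta/4-\lambda^2/2)\dt}\le1 .
\end{equation}

\paragraph{Sites close to the barrier.}
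Let $b_k-w/\eps\le z<b_k$ and $\rho=r(t_k,\eps z)$. Since
$(t_k,\eps z)\in B(t_k)$, \eqref{eq:upper} gives
$\rho\le(\lambda-\eta)^2/2\le\lambda(\lambda-\eta)/2$. Ignoring the competition,
we get
\[
\beta\,\E[S_k(z)\mid\F_k]\le\beta e^{\rho\dt}n_k(z)
\le e^{-\lambda\eta\dt/4}n_k(z)\le e^{-\eta^2\dt/4}n_k(z).
\]
This gain pays for the change of tilt: by \eqref{eq:lambda} and the choice of $w$,
\[
e^{\lambda(z-b_k)}\le e^{2\Lambda w\dt}\,e^{\lambda_k(z-b_k)}
=e^{\eta^2\dt/4}\,e^{\lambda_k(z-b_k)} .
\]
These sites therefore contribute at most $V_k$ to the right-hand side of
\eqref{eq:step}.

\paragraph{Sites far from the barrier.}
For $z<b_k-w/\eps$ we use $S_k(z)\le K$ and $\lambda\ge\eta$. These sites
contribute at most
\[
a:=K\sum_{j\ge0}e^{-\eta(w/\eps+j\dx)}=\frac{Ke^{-\eta w/\eps}}{1-e^{-\eta\dx}} .
\]

Lemma~\ref{lem:drift} thus applies with $N=1$. This proves the proposition, for
any $\alpha<\eta w$. \qed

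\section{Proof of Proposition~\ref{prop:lower}: lower bound on the speed}
\label{sec:lower}

We show that a front which comes near the lower barrier drifts away from it. The
drift is measured over a number $N$ of generations that depends neither on $\eps$
nor on $K$.

\subsection{Comparison with a branching random walk}

For $\rho\in[\ir,\nr]$, put $c_\rho=\sqrt{2\rho}-\eta/2$.

\begin{lemma}\label{lem:block}
Assume \eqref{H}, and let $\rho\in[\ir,\nr]$ and $\gamma>0$. For every
sufficiently large $N$ there is $R\ge1$ such that, for all $K\ge R$, $\eps>0$ and
$k\ge0$,
\[
\P\big(X_{k+N}^*-X_k^*<c_\rho N\dt\mid\F_k\big)\le\gamma
\]
on the event that $r(t_j,\eps z)\ge\rho$ whenever $k\le j<k+N$ and
$|z-X_k^*|\le R$.
\end{lemma}

\begin{proof}
Define $(S'_j,n'_j)_{j\ge k}$ by \eqref{eq:constr}, using the same variables $U$
and $\xi$, but with $r\equiv\rho$, $K=\infty$, and a single particle at $X_k^*$ in
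generation $k$. Given $\F_k$, this is the branching random walk of
Appendix~\ref{sec:brw}, translated by $X_k^*$. The inequality
$\log(1+u)\ge u(1+u)^{-2}$ and \eqref{H} give
\[
\sqrt{\frac{2\log(1+\rho\dt)}{\dt}}\ \ge\ \sqrt{2\rho}\,(1-\rho\dt)
\ >\ \sqrt{2\rho}-\frac\eta4\ \ge\ c_\rho+\frac{\dx}{2\dt}.
\]
By Lemma~\ref{lem:brw}, for all large $N$ the following holds with conditional
probability at least $1-\gamma/2$:
\begin{itemize}
\item[(a)] $n'_{k+N}$ has a particle at or beyond $X_k^*+c_\rho N\dt$.
\end{itemize}
The first $N$ generations of a branching random walk are almost surely finite. So
there is $R$, depending only on $N$, $\gamma$, $\nu_\rho$ and $\mu$, such that
with conditional probability at least $1-\gamma/2$:
\begin{itemize}
\item[(b)] each of $n'_k,\dots,n'_{k+N}$ has at most $R$ particles, all within
distance $R$ of $X_k^*$.
\end{itemize}

Suppose that (b) and the event in the statement occur. We claim that $n'_j\le n_j$
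for $k\le j\le k+N$. This is clear for $j=k$. Assume it for some $j<k+N$. At a
site $z$ occupied by $n'_j$, we have $q_\rho\le q_{r(t_j,\eps z)}$ and
$S'_j(z)\le R\le K$, whence $S'_j(z)\le S_j(z)$. The two systems use the same
jumps, so $n'_{j+1}\le n_{j+1}$. This proves the claim. If (a) also occurs, then
$X_{k+N}^*\ge X_k^*+c_\rho N\dt$.
\end{proof}

\subsection{Comparison with the barrier}

Define
\[
A=\exp\big(\sqrt{2\nr}\,\dt+\dt+\dx/2\big),\qquad
\gamma=A^{-2}\big(1-e^{-\eta\dt/4}\big)^2 .
\]
Choose a finite set $\Gamma\subset[\ir,\nr]$ such that for every
$\rho'\in[\ir,\nr]$ some $\rho\in\Gamma$ satisfies
\begin{equation}\label{eq:grid}
\sqrt{2\rho}\le\sqrt{2\rho'}\le\sqrt{2\rho}+\eta/4 .
\end{equation}
Fix $N$, and then $R$, such that Lemma~\ref{lem:block} holds with this $\gamma$
for every $\rho\in\Gamma$. Let $K\ge K_0:=R$, and let $\eps$ be so small that
$\eps N\dt\le\eta$ and $\eps R\le\eta/2$. We apply Lemma~\ref{lem:drift} to
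\[
V_k=\exp\Big(\frac{b_k-X_k^*}{N}\Big),\qquad a=Ae^{-\eta/(2N\eps)} .
\]
Note that $V_k\ge1$ if and only if $\eps X_k^*\le y(t_k)$.

We begin with a bound that holds wherever the front is. The rightmost site has at
least one survivor, so $X_{k+1}^*-X_k^*\ge\xi_{k,X_k^*,1}$, and this jump has law
$\mu$ given $\F_k$. Also, $b_{k+1}-b_k\le\sqrt{2\nr}\,\dt$ by \eqref{eq:lower}.
Hence \eqref{eq:mgf} with $\lambda=-2/N$ gives
$\E[(V_{k+1}/V_k)^2\mid\F_k]\le A^{2/N}$. Iterating, we obtain
\begin{equation}\label{eq:L2}
\E\big[(V_{k+j}/V_k)^2\mid\F_k\big]\le A^2,\qquad0\le j\le N,\quad k+j\le k_\eps .
\end{equation}
Since $V_0\le e^{-\eta/(N\eps)}$, it follows that $\E[V_k]\le AV_0\le a$ for
$k<N$. Now let $k+N\le k_\eps$ and suppose $V_k<1$, that is, $X_k^*>b_k$.

\paragraph{Front far from the barrier.}
If $X_k^*>b_k+\eta/(2\eps)$, then $\E[V_{k+N}\mid\F_k]\le AV_k\le a$ by
\eqref{eq:L2}.

\paragraph{Front close to the barrier.}
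Suppose $b_k<X_k^*\le b_k+\eta/(2\eps)$. Let $\rho'=\inf_{B(t_k)}r$ and take
$\rho\in\Gamma$ as in \eqref{eq:grid}. By the choice of $\eps$, the points
$(t_j,\eps z)$ with $k\le j<k+N$ and $|z-X_k^*|\le R$ lie in $B(t_k)$, where
$r\ge\rho$. Lemma~\ref{lem:block} therefore applies. On
$[t_k,t_{k+N}]\subset I(t_k)$, \eqref{eq:lower} and \eqref{eq:grid} give
$y'\le\sqrt{2\rho'}-\eta\le c_\rho-\eta/4$, so that
\[
b_{k+N}-b_k\le(c_\rho-\eta/4)N\dt .
\]
Thus $V_{k+N}/V_k\le e^{-\eta\dt/4}$, except on an event of conditional
probability at most $\gamma$. On that event we use the Cauchy--Schwarz inequality
and \eqref{eq:L2}, and find
\[
\E[V_{k+N}/V_k\mid\F_k]\le e^{-\eta\dt/4}+A\sqrt\gamma=1 .
\]

In both cases $\E[V_{k+N}\mid\F_k]\le V_k+a$. Lemma~\ref{lem:drift} now proves the
proposition, for any $\alpha<\eta/(2N)$. \qed

\appendix
\section{Appendix: the branching random walk}\label{sec:brw}

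Start with one particle at the origin. At each step, let every particle be
replaced independently by a number of children with law $\nu_\rho$, each of which
makes an independent jump with law $\mu$. We denote by $Z_j$ the size of
generation $j$, and by $W_j$ and $M_j$ its leftmost and rightmost positions.

\begin{lemma}\label{lem:brw}
Let $v_\rho=\sqrt{2\log(1+\rho\dt)/\dt}$. If $c+\dx/(2\dt)<v_\rho$, then
$\P(M_N<cN\dt)\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Choose $c'>c$ such that $v:=c'+\dx/(2\dt)$ lies in $(0,v_\rho)$. A sum of $\ell$
jumps is within $\ell\dx/2$ of $\sqrt{\ell\dt}\,G$, with $G$ standard Gaussian.
The expected number of particles of generation $\ell$ at or beyond $c'\ell\dt$ is
therefore at least
\[
(1+\rho\dt)^\ell\,\P\big(G\ge v\sqrt{\ell\dt}\big)
=\exp\big((v_\rho^2-v^2)\,\ell\dt/2+o(\ell)\big).
\]
Fix $\ell$ such that this exceeds $1$. Every $\ell$ generations, keep only the
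particles that have advanced by at least $c'\ell\dt$ during these $\ell$
generations. The numbers kept form a supercritical Galton--Watson process, which
survives with some probability $p>0$. Hence $\P(M_j\ge c'j\dt)\ge p$ for every
multiple $j$ of $\ell$.

Fix $J$. For $N\ge J+\ell$, let $j\in[J,J+\ell)$ be such that $\ell$ divides
$N-j$. There are $Z_j\ge Z_J$ particles in generation $j$. Each of them,
independently and with probability at least $p$, has a descendant in generation
$N$ at least $c'(N-j)\dt$ to its right. Consequently,
\[
\P(M_N<cN\dt)\le\E\big[(1-p)^{Z_J}\big]+\P\big(W_j+c'(N-j)\dt<cN\dt\big).
\]
The last term tends to $0$ as $N\to\infty$, because $c'>c$ and $j$ takes finitely
many values. Finally, the population never decreases, and at each step it
increases with conditional probability at least $1-\nu_\rho(1)>0$. Thus
$Z_J\to\infty$ almost surely, and the first term tends to $0$ as $J\to\infty$.
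\end{proof}

\end{document}
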